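\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Strategic Mediators and a Randomly Boosted Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit facility location on a tree when the agents reach the mechanism only through strategic mediators. Babaioff, Feldman and Tennenholtz proved that the best competitive ratio of a randomized two-sided incentive compatible mechanism for this problem is $2$. We give a short, self-contained proof of their theorem using a different mechanism: increase the weight of one random mediator by a uniformly random amount, and output the weighted median of the mediators' medians. Because the random choices ignore the reports, incentive compatibility reduces to the monotonicity of majority voting, and it holds for every outcome of these choices. The competitive ratio follows by completing a square.
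\end{abstract}

\section{Introduction}

Suppose that several towns must agree on a site for a hospital. The residents tell their mayor where they live, and only the mayors speak to the planner. Each resident wants the hospital nearby, each mayor wants to minimize the total travel of his own residents, and the planner wants to minimize the total travel of everyone. Residents and mayors alike may lie. How close to the optimum can the planner get?

Babaioff, Feldman and Tennenholtz~\cite{BFT} answered this question for road networks that are trees. They call the residents \emph{agents} and the mayors \emph{mediators}, and they ask for \emph{two-sided incentive compatibility} (two-sided IC): an agent with a truthful mediator cannot gain by lying, and neither can a mediator with truthful agents. The weighted median of the mediators' medians has this property and is $3$-competitive, which is optimal for deterministic mechanisms. Their main theorem settles the randomized case.

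\begin{theorem}[{\cite[Theorem 1.2]{BFT}}] \label{th:main}
On tree metrics, competitive ratio $2$ is attained by a randomized two-sided IC mechanism. For every $\ee>0$, no such mechanism attains ratio $2-\ee$.
\end{theorem}

The difficult half is the upper bound. The Tree Randomized Mechanism (TRM) of~\cite{BFT} roots the tree at a weighted median and assigns probabilities to vertices by a formula involving subtree weights. Its analysis checks that these numbers form a distribution, and bounds the cost in two cases that depend on the root. For incentives, it follows the probability mass as a mediator's median crosses one edge, treats separately the case in which the root moves, chains these steps along a path, and converts the result into cost comparisons by summation by parts.

Our proof needs none of these steps. We keep the median of medians and randomize its \emph{weights}. With $n$ agents, the mechanism picks one agent uniformly at random and raises the weight of her mediator by a uniformly random amount between $0$ and $n$. For fixed weights, a median is a majority vote between the two sides of each edge, so lying does not help. For the competitive ratio, the only fact needed about the random choices is that a side supported by a fraction $w$ of the original weight wins its vote with probability at most $2w^2$. The mechanism is moreover \emph{universally} two-sided IC, meaning that the players have no reason to lie even if they see the random choices in advance.

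Sections~\ref{sec:model}--\ref{sec:lower} contain the whole proof of Theorem~\ref{th:main}, and use no outside results. The appendices are supplements. Appendix~\ref{app:trm} shows that a different distribution of the boost reproduces TRM exactly, so the same proof covers the original mechanism. Appendix~\ref{app:trees} establishes the lower bound on each individual tree.

\subsection{Related Work}

The closest work is~\cite{BFT}, which contains the only earlier proof of Theorem~\ref{th:main} that we know. We borrow from it the edge-by-edge comparison with the optimum, and the fact that passing from agents to their mediators' medians at most doubles the weight of a side. The median of medians on a line is due to Dekel et al.~\cite{DFP} and Procaccia and Tennenholtz~\cite{PT}. Our lower bound in Section~\ref{sec:lower} is a shortened form of the argument in~\cite{BFT}, whose instances come from~\cite{DFP,PT}. The new ingredient is the random boost.

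A single edge poses a choice between two alternatives. For this problem Meir et al.~\cite{MPR} obtained the tight randomized ratio $2$, in the language of strategyproof classification; see~\cite{MAMR} for further weight-dependent randomizations. On a line, random percentiles give ratio $2$ both for mediators~\cite{BFT} and in the voting model of Feldman et al.~\cite{FFG}, who point out that such rules are universally truthful. Feldman and Wilf~\cite{FW} study another family of mechanisms on trees that contains both the median and the random dictator.

The description of tree medians by majorities is classical~\cite{Jordan,Goldman}, and adding fixed phantom points to a median goes back to Moulin~\cite{Moulin}. Our incentive argument follows the view of strategyproof rules as monotone votes on binary issues, developed by Nehring and Puppe~\cite{NP}. Strategyproof rules on trees without mediators are characterized in~\cite{SV} and, with randomization, in~\cite{PRS}.

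\section{Model and Solution Concept} \label{sec:model}

We use the model of~\cite{BFT}. Let $T$ be a finite tree in which each edge $e$ is an interval of length $\len(e)>0$. A \emph{point} is a vertex or an interior point of an edge, and $\dist$ is the path metric. There are $n$ agents, each at a private point, and they are partitioned among mediators $d_1,\dots,d_k$. Mediator $d_i$ has $n_i\geq 1$ agents. The tree and the partition are public.

Each agent reports a point to her mediator, each mediator $d_i$ reports $n_i$ points to the mechanism, and the mechanism selects a point $F$ for the facility. An agent's cost is her distance from $F$. A mediator's cost is the sum of his agents' costs, and the \emph{social cost} is the sum over all agents. Random outcomes are evaluated by expected cost. A truthful agent reports her location, and a truthful mediator forwards what he receives. A mechanism is \emph{$c$-competitive} if, under truthful play, its social cost is always at most $c$ times that of the best point.

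\begin{definition}
A mechanism is \emph{agent-side IC} if truthfulness is optimal for every agent whose mediator is truthful, whatever the remaining players do. It is \emph{mediator-side IC} if truthfulness is optimal for every mediator whose agents are truthful, whatever the remaining players do. It is \emph{two-sided IC} if both hold.

A mechanism is \emph{universally two-sided IC} if it runs a deterministic two-sided IC mechanism drawn at random independently of the reports.
\end{definition}

Taking expectations shows that a universally two-sided IC mechanism is two-sided IC.

\subsection{Sides and Medians}

Subdividing an edge does not change the metric, so whenever finitely many points are under discussion we assume that they are vertices. Deleting an edge $e$ splits the vertices into two sets, the \emph{sides} of $e$. The edge \emph{separates} two vertices if they are in different sides. The distance between two vertices is the total length of the edges separating them. Hence the total cost of a location $p$ for any set $A$ of agents is
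\begin{equation} \label{eq:cost}
    \sum_{e} \len(e)\cdot\bigl|\{a\in A : e \text{ separates $a$ from $p$}\}\bigr| \enspace.
\end{equation}

\begin{lemma} \label{le:median}
Let $p_1,\dots,p_s$ be points with positive weights $c_1,\dots,c_s$, exactly one of which is not an integer. Then $\sum_j c_j\,\dist(p,p_j)$ is minimized by a unique point $p$, called their \emph{median}. The median lies in the strictly heavier side of every edge.
\end{lemma}
\begin{proof}
The two sides of an edge have different weights, because exactly one of the two weights is an integer. A minimizer $p$ exists by compactness. Suppose that $p$ is outside the heavier side $H$ of some edge. Move $p$ across the first edge $e$ of its path to $H$. Its distance to each vertex of $H$ drops by $\len(e)$, and its distance to any other vertex grows by at most $\len(e)$. The sum therefore decreases, a contradiction. So every minimizer is in the heavier side of every edge. In particular no edge separates two minimizers, which gives uniqueness.
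\end{proof}

Once $p_1,\dots,p_s$ are vertices, the sum is affine along each edge. The median is then a vertex too, and can be found in polynomial time.

\section{A Randomized Two-Sided IC Mechanism} \label{sec:mechanism}

Fix a point $z$ independently of the reports; it serves only to break ties. The \emph{Boosted Median Mechanism (BMM)} has three steps.
\medskip
\begin{compactenum}
    \item For each $i$, let $m_i$ be the median of the points reported by $d_i$, each with weight $1$, together with $z$ with weight $1/2$.
    \item Draw an index $i^*$ with $\Pr[i^*=i]=n_i/n$. Independently, draw a \emph{boost} $B$ uniformly from $\{\frac12,\frac32,\dots,n-\frac12\}$.
    \item Give each $m_i$ weight $n_i$, add $B$ to the weight of $m_{i^*}$, and output the median $F$ of $m_1,\dots,m_k$.
\end{compactenum}
\medskip
Lemma~\ref{le:median} applies in Steps 1 and 3, so the mechanism is well defined and runs in polynomial time. For example, suppose that three equally large mediators have their medians at the leaves of a three-edge star. A leaf is chosen exactly when its mediator is boosted by more than $n/3$. Each leaf thus has probability $\frac13\cdot\frac23=\frac29$, and the hub has probability $\frac13$.

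\begin{theorem} \label{th:upper}
On every tree, BMM is $2$-competitive and universally two-sided IC.
\end{theorem}

\subsection{Analysis of BMM}

Both parts of the proof use the following property of Step 1.

\begin{observation} \label{ob:half}
A side containing $m_i$ contains at least half of the points reported by $d_i$.
\end{observation}
\begin{proof}
If it contains $h$ of them, Lemma~\ref{le:median} gives $h+\frac12>n_i-h$. By integrality, $2h\geq n_i$.
\end{proof}

\subsubsection{Proof: BMM is \texorpdfstring{$2$}{2}-Competitive}

Define the \emph{support} of a side $H$ to be $\frac1n\sum_{i:\,m_i\in H}n_i$.

\begin{lemma} \label{le:probability}
If a side $H$ has support $w$, then $\Pr[F\in H]\leq 2w^2$.
\end{lemma}
\begin{proof}
First let $w\leq 1/2$. Then $H$ is the heavier side in Step 3 exactly when $m_{i^*}\in H$ and $wn+B>(1-w)n$. These events are independent, so
\begin{equation} \label{eq:win}
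    \Pr[F\in H]=w\cdot\Pr[B>(1-2w)n] \enspace.
\end{equation}
The number $(1-2w)n$ is an integer in $[0,n]$, and exactly $2wn$ of the $n$ values of $B$ exceed it. Thus $\Pr[F\in H]=2w^2$. If $w>1/2$, applying this to the opposite side gives
\[
    \Pr[F\in H]=1-2(1-w)^2=2w^2-(2w-1)^2\leq 2w^2 \enspace. \qedhere
\]
\end{proof}

\begin{lemma} \label{le:ratio}
BMM is $2$-competitive.
\end{lemma}
\begin{proof}
Assume truthful play and fix an edge $e$. Let $H$ be a side of $e$ containing $\alpha n$ agents, where $\alpha\leq 1/2$. Every location, and in particular an optimal one, is separated by $e$ from at least $\alpha n$ agents.

By Observation~\ref{ob:half} the support of $H$ is at most $2\alpha$, so $\Pr[F\in H]\leq 8\alpha^2$ by Lemma~\ref{le:probability}. The edge separates $F$ from $(1-\alpha)n$ agents if $F\in H$, and from $\alpha n$ agents otherwise. The expected number is therefore
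\[
    \alpha n+(1-2\alpha)n\cdot\Pr[F\in H]
    \leq \alpha n\bigl(1+8\alpha(1-2\alpha)\bigr)
    = \alpha n\bigl(2-(1-4\alpha)^2\bigr)
    \leq 2\alpha n \enspace.
\]
Multiplying by $\len(e)$ and summing over the edges as in~\eqref{eq:cost} proves the lemma.
\end{proof}

\subsubsection{Proof: BMM is Two-Sided IC}

\begin{lemma} \label{le:ic}
For every fixed index $i^*$ and non-integer $B>0$, Steps 1 and 3 form a two-sided IC mechanism.
\end{lemma}
\begin{proof}
Consider a deviating player who is either a mediator $d_i$ with truthful agents, or an agent of a truthful mediator $d_i$. Fix the behavior of everyone else. Let $m_i,F$ be the points computed when this player is truthful, and let $m_i',F'$ be the points computed after the deviation. We show that no term of~\eqref{eq:cost} for the deviator's cost decreases.

Only edges that separate $F$ from $F'$ matter. Let $e$ be such an edge, and let $H$ be its side containing $F$. By Lemma~\ref{le:median}, the deviation reduces the weight of $H$ in Step 3. The only input of that step that can move is $m_i$. Hence $m_i\in H$ and $m_i'\notin H$.
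\begin{compactitem}
    \item Suppose the deviator is $d_i$. By Observation~\ref{ob:half}, at least half of his agents are in $H$. So $e$ separates at least as many of them from $F'$ as from $F$.
    \item Suppose the deviator is an agent. By Lemma~\ref{le:median}, the deviation also reduces the weight of $H$ in Step 1, where only her report moves. So her true location is in $H$, and $e$ separates her from $F'$ but not from $F$. \qedhere
\end{compactitem}
\end{proof}

Since $i^*$ and $B$ are independent of the reports, Lemmata~\ref{le:ratio} and~\ref{le:ic} prove Theorem~\ref{th:upper}.

\section{A Lower Bound on Two-Sided IC Mechanisms} \label{sec:lower}

As in~\cite{BFT}, the lower bound needs only the mediators' incentives. It also applies, regardless of incentives, to \emph{mediator based} algorithms, which learn nothing about the locations beyond one optimal point for each mediator.

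\begin{theorem} \label{th:lower}
Let $\ee>0$. On the interval $[0,1]$, a randomized mechanism that is mediator-side IC or mediator based cannot be $(2-\ee)$-competitive.
\end{theorem}
\begin{proof}
Take an integer $r\geq 1/\ee$ and two mediators with $2r+1$ agents each. Put the agents of $d_1$ at $0$ and those of $d_2$ at $1$, and let $x$ be the expected location of the facility. Reflecting the interval and exchanging the mediators if necessary, assume $x\leq 1/2$.

Now move $r$ agents of $d_1$ to $1$, and let $x'$ be the new expected location. A facility at $p$ costs $d_1$ exactly $(r+1)p+r(1-p)=r+p$. He can still submit his earlier report, so mediator-side IC forces $x'\leq x$. His unique optimal point is still $0$, so a mediator based algorithm has $x'=x$. In either case the expected social cost is
\[
    (r+1)x'+(3r+1)(1-x')=3r+1-2rx'\geq 2r+1 \enspace.
\]
The point $1$ has social cost $r+1$, so the ratio is at least $2-\frac1{r+1}>2-\ee$.
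\end{proof}

Theorems~\ref{th:upper} and~\ref{th:lower} together give Theorem~\ref{th:main}.

\section{Conclusion}

A random change to a single weight improves the competitive ratio of the median of medians from $3$ to the optimal value $2$, while keeping the incentive guarantee of a deterministic mechanism. Since the lower bound assumes incentive compatibility only in expectation, demanding it universally costs nothing in this problem. It would be interesting to know whether random weights also help when there are several levels of mediation.

\appendix
\section*{APPENDIX}

Neither appendix is used in the proof of Theorem~\ref{th:main}.

\section{Analysis of TRM as a Boosted Median} \label{app:trm}

In our notation, the mechanism TRM of~\cite{BFT} is as follows. Among the points minimizing the total distance to the reports of $d_i$, let $\ell_i$ be the one closest to $z$. Among the points $p$ minimizing $\sum_i n_i\,\dist(p,\ell_i)$, let $\rho$ be the one closest to $z$. Make all these points vertices and root the tree at $\rho$. For a vertex $u$, let $w(u)$ be the sum of $n_i/n$ over the $\ell_i$ in the subtree of $u$. Put $q(\rho)=1$, and $q(u)=\max\{0,2w(u)-\frac12\}$ for $u\neq\rho$. TRM selects $u$ with probability
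\begin{equation} \label{eq:trm}
    q(u)-\sum_{v\text{ a child of }u}q(v) \enspace.
\end{equation}

\begin{proposition}
Run BMM with the boost $B=nU/(1+U)$, where $U$ is uniform on $[0,1]$. The resulting mechanism is universally two-sided IC and $2$-competitive, and it has the same output distribution as TRM.
\end{proposition}
\begin{proof}
The boost is almost surely a positive non-integer, so Lemma~\ref{le:ic} gives the first claim. For a side $H$ with support $0<w\leq 1/2$, Equation~\eqref{eq:win} becomes
\[
    \Pr[F\in H]=w\cdot\Pr\Bigl[U>\frac1{2w}-1\Bigr]=\max\Bigl\{0,\,2w-\frac12\Bigr\} \enspace,
\]
and the last expression is also correct for $w=0$. For $w>1/2$, taking complements gives $\min\{1,2w-\frac12\}$. Both values are at most $2w^2$, so the proof of Lemma~\ref{le:ratio} applies unchanged.

By Observation~\ref{ob:half}, $m_i$ minimizes every term of~\eqref{eq:cost} for the reports of $d_i$, and hence minimizes the total distance to them. It is also the unique minimizer of this total plus $\frac12\dist(\cdot,z)$. Therefore $m_i=\ell_i$. The subtree of a vertex $u\neq\rho$ is a side with support $w(u)$. We have $w(u)\leq 1/2$, since otherwise moving $\rho$ towards $u$ would improve it, as in Lemma~\ref{le:median}. So for every $u$, the vertex $F$ lies in the subtree of $u$ with probability $q(u)$. Subtracting the subtrees of the children yields~\eqref{eq:trm}.
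\end{proof}

\section{The Lower Bound on an Arbitrary Tree} \label{app:trees}

It is remarked in~\cite{BFT} that the lower bound passes from the interval to every tree. In a larger tree the mechanism may place the facility off the path containing the agents, so we include a proof that allows for this.

\begin{proposition}
Let $T$ be any tree with at least one edge, and let $\ee>0$. No randomized mediator-side IC mechanism is $(2-\ee)$-competitive on $T$.
\end{proposition}
\begin{proof}
Consider a mediator-side IC mechanism with a finite ratio. Fix distinct points $u,v$, and scale the metric so that $\dist(u,v)=1$. Take an integer $K\geq 2$ and two mediators with $2^{2K+1}$ agents each. A set of agents has \emph{type} $\theta$ if a fraction $(1+\theta)/2$ of it is at $v$ and the rest is at $u$. We describe an instance by the types of the two mediators, and associate with it the numbers
\[
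    x=\E[\dist(F,u)-\dist(F,v)]\in[-1,1] \enspace, \qquad
    y=\E[\dist(F,u)+\dist(F,v)]-1\geq 0 \enspace.
\]
A set of type $\theta$ has average cost $(1+y-\theta x)/2$, so a mediator of type $\theta$ minimizes the objective $y-\theta x$. Finiteness of the ratio forces $(x,y)=(1,0)$ on the instance $(1,1)$, and $(x,y)=(-1,0)$ on $(-1,-1)$.

For $K\leq j\leq 2K$ and $\delta=2^{-j}$, consider the instances $P_j=(-\delta,1)$ and $Q_j=(-1,\delta)$, and put
\[
    X_j=x(P_j)-x(Q_j) \enspace, \qquad Y_j=\frac{y(P_j)+y(Q_j)}{\delta} \enspace, \qquad S_j=X_j+Y_j\geq -2 \enspace.
\]
The objectives of $d_1$ in $P_j$ and of $d_2$ in $Q_j$ add up to $\delta S_j$. Each inequality below is the sum of two incentive constraints.
\begin{compactitem}
    \item In $P_j$, mediator $d_1$ may report type $1$, and in $Q_j$, mediator $d_2$ may report type $-1$. Hence $\delta S_j\leq 2\delta$.
    \item In $R=(-\delta,\delta)$, mediator $d_1$ may deviate to $Q_j$ and $d_2$ to $P_j$. Hence $2y(R)\leq\delta(Y_j-X_j)$.
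    \item For $j>K$, mediator $d_1$ may deviate from $P_{j-1}$ to $P_j$, and $d_2$ from $Q_{j-1}$ to $Q_j$. Hence $2\delta S_{j-1}\leq 2\delta X_j+\delta Y_j$.
\end{compactitem}
The last two inequalities give $X_j\leq Y_j\leq 2(S_j-S_{j-1})$. Summing over $K<j\leq 2K$ and using $|S_j|\leq 2$, we find a $j$ with $X_j\leq 8/K$.

The whole population has type $(1-\delta)/2$ in $P_j$ and the opposite type in $Q_j$. The average costs in these two instances therefore add up to at least $1-(1-\delta)X_j/4\geq 1-2/K$. The point $v$ in $P_j$ and the point $u$ in $Q_j$ each have average cost $(1+\delta)/4$. The competitive ratio is thus at least $2(1-2/K)/(1+2^{-K})$, which tends to $2$ as $K$ grows.
\end{proof}

\end{document}
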